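\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\bff}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\bu}{\bff{u}}
\newcommand{\bv}{\bff{v}}
\newcommand{\bw}{\bff{w}}
\newcommand{\bH}{\bff{H}}
\newcommand{\bphi}{\bff{\phi}}
\newcommand{\bpsi}{\bff{\psi}}
\newcommand{\LL}{\bb{L}}
\newcommand{\HH}{\bb{H}}
\newcommand{\XX}{\bb{X}}
\newcommand{\VT}{\mathcal{V}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\bff{n}}}
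\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}
\newcommand{\norm}[2]{\left\|{#1}\right\|_{#2}}
\newcommand{\inpro}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title[Well-posedness of the LLBar equation in every dimension]{Global well-posedness of the Landau--Lifshitz--Baryakhtar equation in $H^{-1}$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau--Lifshitz--Baryakhtar (LLBar) equation is a fourth-order model of magnetisation dynamics with longitudinal relaxation and exchange damping. Uniqueness of its weak solutions with $L^2$ initial data has been open in three dimensions. We prove that, on a smooth bounded domain of any dimension, every initial datum in $H^{-1}$ generates exactly one global weak solution, which depends on the datum in a locally Lipschitz manner. No energy inequality or additional integrability is assumed. In dimensions up to eight the solution is smooth at positive times. In dimensions three and higher the solution map is continuous, but not locally Lipschitz, on $L^2$.
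\end{abstract}
\maketitle

\section{Introduction}

At low temperature the magnetisation of a ferromagnet has constant length and is governed by the Landau--Lifshitz--Gilbert equation. At higher temperature its length also relaxes, and at short wavelengths the damping becomes nonlocal. Both effects are present in the Landau--Lifshitz--Baryakhtar (LLBar) equation \cite{Bar84},
\[
\partial_t\bu=-\gamma\,\bu\times\bH_{\rm eff}+\lambda_r\bH_{\rm eff}-\lambda_e\Delta\bH_{\rm eff},
\qquad
\bH_{\rm eff}=\Delta\bu+\frac1{2\chi}(1-|\bu|^2)\bu .
\]
Eliminating the effective field leads to the following problem for $\bu:[0,T]\times\Omega\to\bb{R}^3$:
\begin{equation}\label{llbar}
\left\{
\begin{aligned}
&\partial_t\bu-\beta_1\Delta\bu+\beta_2\Delta^2\bu
=\beta_3(1-|\bu|^2)\bu-\beta_4\bu\times\Delta\bu+\beta_5\Delta(|\bu|^2\bu),\\
&\bu(0)=\bu_0,\qquad \dn\bu=\dn\Delta\bu=\bff0\quad\text{on }(0,T)\times\partial\Omega .
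\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\bb{R}^d$ is a bounded domain, $\beta_1\in\bb{R}$, and $\beta_2,\dots,\beta_5>0$.

Soenjaya and Tran \cite[Theorem 2.2]{ST} constructed global weak solutions of \eqref{llbar} for $d\le3$ and $\bu_0\in H^r$, $r\in\{0,1,2,3\}$. Their uniqueness statement requires $\bu\in L^4(0,T;L^\infty)$, which they verified in all cases except $d=3$, $r=0$. Later work treats attractors \cite{GST2}, the whole space \cite{XL}, and stochastic forcing \cite{GST1,LX,XZL}. The largest class of data for which we know well-posedness to have been proved is that of Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite{BEMO}. They cover, also with noise, the Besov spaces $B^{d/q-1}_{q,p}$ with $d\le3$, $2\le q<\infty$ and $2<p<\infty$.

These Besov spaces are critical for the scaling $\bu\mapsto\lambda\bu(\lambda^4t,\lambda x)$, which balances $\partial_t\bu$, $\Delta^2\bu$ and $\Delta(|\bu|^2\bu)$. The space $L^2$ is supercritical when $d=3$, and uniqueness for $L^2$ data in that dimension is left open in \cite{BEMO,LX,ST,XZL}.

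We prove that \eqref{llbar} is globally well posed in $H^{-1}$, the dual of $H^1$, for every $d\ge1$ (Theorem~\ref{the:main}). This space contains $L^2$ and all the critical spaces above, and it is supercritical in every dimension. For $d\ge5$ even the energy space is supercritical. In particular, the uniqueness question left by \cite{ST} has a positive answer on smooth domains. We also show that the solution is smooth for $t>0$ if $d\le8$ (Theorem~\ref{the:reg}), and that Lipschitz dependence in $L^2$ is false for $d\ge3$ (Theorem~\ref{the:nonlip}). The last result explains why the $L^2$ difference estimates used previously could not be closed.

The cubic terms are monotone in $H^{-1}$, as is classical for the porous medium and Cahn--Hilliard equations \cite{Mir,Vaz}. The obstacle is the precession term $\bu\times\Delta\bu$, which is not monotone. Sobolev inequalities control it in low dimensions (Remark~\ref{rem:low}). To control it in all dimensions we prove that every weak solution obeys a scale-invariant Morrey estimate at positive times. The reason is that, wherever $|\bu|$ is much larger than the inverse of the length scale, $|\bu|^2$ is almost a subsolution of a porous medium equation, and the precession does not enter this relation. We exploit this by a compactness argument in the manner of Avellaneda and Lin \cite{AL}, on cylinders scaled intrinsically as in \cite{DiB}. Other borrowed arguments are credited where they occur.

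Section~\ref{sec:form} states the results. Section~\ref{sec:gal} constructs solutions and derives energy estimates, and Section~\ref{sec:mor} contains the Morrey estimate. The three theorems are proved in Sections~\ref{sec:main}--\ref{sec:nonlip}. Quoted results are listed in the appendix.

\section{Formulation of the main results}\label{sec:form}

\subsection{Notation}
From now on $d\ge1$ is arbitrary and $\partial\Omega$ is of class $C^\infty$. As in \cite{ST}, the symbols $\LL^p$, $\bb{W}^{k,p}$, $\HH^k$ stand for spaces of $\bb{R}^3$-valued functions on $\Omega$, and $\bu\times\nabla\bu$ is the matrix with columns $\bu\times\partial_j\bu$. The $L^2$ product and the dualities extending it are written $\inpro{\cdot}{\cdot}$. Constants, including those implied by $\lesssim$, may always depend on $\Omega$ and $\beta_1,\dots,\beta_5$.

Let $\Delta$ be the Neumann Laplacian, and let $\{\bff{e}_i\}$ be an orthonormal basis of $\LL^2$ with $-\Delta\bff{e}_i=\lambda_i\bff{e}_i$. Put
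\[
\kappa=\beta_3/\beta_5,\qquad A=\kappa-\Delta,\qquad
a_0=\beta_3+\beta_1\kappa-\beta_2\kappa^2,\qquad a_1=2\beta_2\kappa-\beta_1 .
\]
Let $\XX^s$, $s\in\bb{R}$, be the Hilbert scale with norms $\|A^{s/2}\cdot\|_{\LL^2}$. Then $\XX^2=\{\bv\in\HH^2:\dn\bv=\bff0\}$. We give $\HH^1=\XX^1$ and its dual $\HH^{-1}:=\XX^{-1}$ the norms of this scale, and we set
\[
\VT=L^2(0,T;\HH^1)\cap L^4(0,T;\LL^4).
\]
By elliptic regularity, $A^{-1}$ is bounded from $\LL^p$ to $\bb{W}^{2,p}$ for $1<p<\infty$, and from $\HH^1$ to $\HH^3$. For $\eta>0$ the operators $P_\eta=e^{\eta\Delta}$ and $J_\eta=(I-\eta\Delta)^{-1}$ have symmetric nonnegative kernels of unit mass, so they are contractions of every $\LL^p$.

Finally, let $f(a)=|a|^2a$. Expanding the left-hand side below, and using that $|a-b|^2$ and $\big||a|a-|b|b\big|$ are at most $(|a|+|b|)|a-b|$, we have for $a,b\in\bb{R}^3$
\begin{equation}\label{mono}
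(f(a)-f(b))\cdot(a-b)\ge\tfrac12(|a|^2+|b|^2)|a-b|^2
\ge\tfrac14\max\Big\{|a-b|^4,\ \big||a|a-|b|b\big|^2\Big\}.
\end{equation}

\subsection{Main results}

\begin{definition}\label{def:weak}
Let $\bu_0\in\HH^{-1}$. A \emph{weak solution} of \eqref{llbar} on $[0,T]$ is a function $\bu\in\VT\cap C([0,T];\HH^{-1})$ such that, for all $t\in[0,T]$ and all $\bphi\in\operatorname{span}\{\bff{e}_i\}$,
\begin{multline}\label{weak}
\inpro{\bu(t)-\bu_0}{\bphi}
=\int_0^t\Big(\inpro{\bu}{\beta_3\bphi+\beta_1\Delta\bphi-\beta_2\Delta^2\bphi}\\
-\inpro{f(\bu)}{\beta_3\bphi-\beta_5\Delta\bphi}
+\beta_4\inpro{\bu\times\nabla\bu}{\nabla\bphi}\Big)\ds .
\end{multline}
\end{definition}

To a weak solution we associate the field
\[
\bH=a_1\bu-\beta_2A\bu-\beta_5f(\bu).
\]
For the physical values of the coefficients, $a_0=0$ and $\bH=\lambda_e\bH_{\rm eff}$.

\begin{theorem}\label{the:main}
Let $d\ge1$ and $T>0$. For every $\bu_0\in\HH^{-1}$, problem \eqref{llbar} has exactly one weak solution on $[0,T]$. If $\bu,\bv$ are the solutions with data $\bu_0,\bv_0$ of $\HH^{-1}$-norm at most $L$, then
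\begin{equation}\label{stab}
\sup_{[0,T]}\norm{\bu-\bv}{\HH^{-1}}^2+\int_0^T\Big(\norm{\bu-\bv}{\HH^1}^2+\norm{\bu-\bv}{\LL^4}^4\Big)\ds
\le C(T,L)\norm{\bu_0-\bv_0}{\HH^{-1}}^2 .
\end{equation}
In addition, the following hold.
\begin{enumerate}
\item If $\bu_0\in\LL^2$, then $\bu\in C([0,T];\LL^2)\cap L^2(0,T;\XX^2)$. The map $\bu_0\mapsto\bu$ is continuous from $\LL^2$ to $C([0,T];\LL^2)$.
\item If $\bu_0\in\HH^1\cap\LL^4$, then $\bu\in C([0,T];\HH^1\cap\LL^4)$ and $\bH\in L^2(0,T;\HH^1)$.
\end{enumerate}
\end{theorem}

The solution is therefore defined for all $t\ge0$. Our second theorem describes it at positive times.

\begin{theorem}\label{the:reg}
Let $d\ge1$, $\bu_0\in\HH^{-1}$ and $0<\tau<T$. Then $\bu\in L^\infty(\tau,T;\XX^2\cap\LL^6)$,
\[
\partial_t\bu\in L^\infty(\tau,T;\HH^{-1})\cap L^2(\tau,T;\HH^1),\qquad
\bH\in L^\infty(\tau,T;\HH^1)\cap L^2(\tau,T;\XX^2),
\]
and the equation holds almost everywhere in the form
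\begin{equation}\label{Hform}
\partial_t\bu=A\bH+a_0\bu-(\beta_4/\beta_2)\,\bu\times\bH .
\end{equation}
If $d\le8$, then $\bu\in C^\infty((0,\infty)\times\overline\Omega)$.
\end{theorem}

The third theorem shows that continuity in Theorem~\ref{the:main}(i) cannot be improved to local Lipschitz continuity.

\begin{theorem}\label{the:nonlip}
Let $d\ge3$ and $T>0$. The map $\bu_0\mapsto\bu$ from $\LL^2$ to $C([0,T];\LL^2)$ is not Lipschitz on any neighbourhood of $\bff0$.
\end{theorem}

\begin{remark}
(i) The weak solutions of \cite{ST}, where $\Delta$ is also the Neumann Laplacian, lie in $C([0,T];\LL^2)\cap L^2(0,T;\XX^2)\subset L^4(0,T;\HH^1)$. Since $\HH^1\subset\LL^4$ for $d\le4$, they satisfy Definition~\ref{def:weak}. They are thus unique without the hypothesis $\bu\in L^4(0,T;\LL^\infty)$.

(ii) The Lipschitz estimate in $\HH^r$ of \cite[Theorem 2.2]{ST} is proved there for $r\ge1$, and for $r=0$ when $d\le2$. By Theorem~\ref{the:nonlip} it cannot hold for $r=0$, $d=3$ with a constant depending only on $T$ and a bound for the $\LL^2$-norms of the data.

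(iii) We do not know whether solutions are smooth for $d\ge9$, or whether $\HH^{-1}$ can be replaced by a larger Sobolev space.
\end{remark}

\section{Faedo--Galerkin approximation and energy estimates}\label{sec:gal}

Define $\mathcal{P}(\bu)$ by $\inpro{\mathcal P(\bu)}{\bphi}=\inpro{\bu\times\nabla\bu}{\nabla\bphi}$. Identity \eqref{weak} says that $\bu(0)=\bu_0$ and that, when tested with the $\bff{e}_i$,
\begin{equation}\label{abs}
\partial_tA^{-1}\bu+\beta_2A\bu+\beta_5f(\bu)=A^{-1}\bff{g},
\qquad \bff{g}=a_1A\bu+a_0\bu+\beta_4\mathcal P(\bu).
\end{equation}
Since $|\inpro{\mathcal P(\bu)}{A^{-1}\bphi}|\lesssim\norm{\bu}{\LL^4}\norm{\nabla\bu}{\LL^2}\norm{\bphi}{\LL^4}$, every term in \eqref{abs} belongs to the dual space $\VT'=L^2(0,T;\HH^{-1})+L^{4/3}(0,T;\LL^{4/3})$. We begin with two lemmas of standard type.

\begin{lemma}\label{lem:chain}
Let $\bw\in\VT$ and $\partial_tA^{-1}\bw=\bff{F}\in\VT'$. Then $\bw$ has a representative in $C([0,T];\HH^{-1})$. For $S=I$ or $S=AJ_\eta$, the function $\inpro{\bw}{SA^{-1}\bw}$ is absolutely continuous on $[0,T]$, with derivative $2\inpro{\bff F}{S\bw}$.
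\end{lemma}

\begin{proof}
For $\mu>0$ we have $P_\mu\bw\in W^{1,4/3}(0,T;\XX^k)$ for all $k$, and $P_\mu\bw\to\bw$ in $\VT$ as $\mu\to0$. The function $\|(P_\mu-P_{\mu'})\bw\|_{\HH^{-1}}^2$ and its derivative $2\inpro{\bff F}{(P_\mu-P_{\mu'})^2\bw}$ both tend to zero in $L^1(0,T)$ as $\mu,\mu'\to0$. Hence $P_\mu\bw$ converges in $C([0,T];\HH^{-1})$. As $S$ is bounded on $\HH^1$ and $\LL^4$, we may let $\mu\to0$ in the identity
$\ddt\inpro{P_\mu\bw}{SA^{-1}P_\mu\bw}=2\inpro{\bff F}{SP_{2\mu}\bw}$.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $2\le p<\infty$ and $\bff h\in\LL^p$. Suppose that $\bv\in\HH^1\cap\LL^4$ satisfies $\beta_2A\bv+\beta_5f(\bv)-a_1\bv=\bff h$ in $(\HH^1\cap\LL^4)'$. Then $\bv\in\XX^2$ and
\[
\norm{\bv}{\LL^{3p}}^3+\norm{\bv}{\bb{W}^{2,p}}\le C(p)\big(1+\norm{\bff h}{\LL^p}\big).
\]
\end{lemma}

\begin{proof}
Let $v_K=\min\{|\bv|,K\}$ and $I_K=\int_\Omega|\bv|^4v_K^{3p-4}$, and test with $v_K^{3p-4}\bv$. The contribution of $A\bv$ is nonnegative. With $p'=p/(p-1)$ we have $(|\bv|v_K^{3p-4})^{p'}\le|\bv|^4v_K^{3p-4}$, and therefore
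\[
\beta_5I_K\le\norm{\bff h}{\LL^p}I_K^{1/p'}+\tfrac12\beta_5I_K+C(p).
\]
Letting $K\to\infty$ gives the bound in $\LL^{3p}$. The equation then bounds $A\bv$ in $\LL^p$.
\end{proof}

\begin{proposition}\label{pro:exist}
If $\norm{\bu_0}{\HH^{-1}}\le L$, there is a weak solution with $\norm{\bu}{\VT}\le C(T,L)$.
\end{proposition}

\begin{proof}
Let $\bu_n(t)\in\bb V_n=\operatorname{span}\{\bff e_1,\dots,\bff e_n\}$ solve \eqref{weak} for all $\bphi\in\bb V_n$. This is a polynomial system of ordinary differential equations. Testing with $\bu_n$ gives, as in \cite{ST},
\begin{equation}\label{galL2}
\ddt\norm{\bu_n}{\LL^2}^2+\beta_2\norm{\Delta\bu_n}{\LL^2}^2+2\beta_3\norm{\bu_n}{\LL^4}^4\lesssim\norm{\bu_n}{\LL^2}^2,
\end{equation}
because the precession term vanishes and $\nabla f(\bu_n)\cdot\nabla\bu_n\ge0$. So $\bu_n$ is global. Next put $y=\norm{\bu_n}{\HH^{-1}}^2$ and test with $A^{-1}\bu_n$:
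\[
\tfrac12y'+\beta_2\norm{\bu_n}{\HH^1}^2+\beta_5\norm{\bu_n}{\LL^4}^4
\le a_1\norm{\bu_n}{\LL^2}^2+a_0y+\beta_4\norm{\bu_n}{\LL^4}\norm{\nabla\bu_n}{\LL^2}\norm{\nabla A^{-1}\bu_n}{\LL^4}.
\]
Since $\bb W^{2,4}$ embeds compactly in $\bb W^{1,4}$, Ehrling's lemma gives
$\|\nabla A^{-1}\bu_n\|_{\LL^4}\le\omega\norm{\bu_n}{\LL^4}+C(\omega)y^{1/2}$ for every $\omega>0$. Also $\norm{\bu_n}{\LL^2}^2\le y^{1/2}\norm{\bu_n}{\HH^1}$. By Young's inequality,
\[
y'+\beta_2\norm{\bu_n}{\HH^1}^2+\beta_5\norm{\bu_n}{\LL^4}^4\lesssim y+y^2 .
\]
Thus $\bu_n$ is bounded in $\mathcal V_{T_0}$ for some $T_0=T_0(L)>0$, and there are $t_n\in(0,T_0)$ with $\norm{\bu_n(t_n)}{\LL^2}\le C(L)$. Using \eqref{galL2} from time $t_n$ onwards gives $\norm{\bu_n}{\VT}\le C(T,L)$.

The equation now bounds $\partial_t\bu_n$ in $L^{4/3}(0,T;\XX^{-k})$ for large $k$. By Theorem~\ref{the:AL} and interpolation, a subsequence converges weakly in $\VT$ and strongly in $L^3(0,T;\LL^3)$. The limit satisfies \eqref{weak} for almost every $t$. Its continuous representative from Lemma~\ref{lem:chain} is a weak solution.
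\end{proof}

The next proposition applies to every weak solution, whether or not it is a Galerkin limit.

\begin{proposition}\label{pro:auto}
Let $\bu$ be a weak solution on $[0,T]$.
\begin{enumerate}
\item If $0\le\tau<t\le T$ and $\bu(\tau)\in\LL^2$, then $\bu\in L^2(\tau,T;\XX^2)$ and, with $c>0$,
\begin{multline}\label{L2}
\norm{\bu(t)}{\LL^2}^2+c\int_\tau^t\Big(\norm{\Delta\bu}{\LL^2}^2+\norm{|\bu||\nabla\bu|}{L^2}^2\Big)\ds\\
\le\norm{\bu(\tau)}{\LL^2}^2+C\int_\tau^t\Big(\norm{\bu}{\HH^1}^2+\norm{\bu}{\LL^4}^4\Big)\ds .
\end{multline}
\item For every $\tau\in(0,T)$, and also for $\tau=0$ if $\bu_0\in\HH^1\cap\LL^4$,
\begin{gather*}
\bu\in C([\tau,T];\HH^1\cap\LL^4)\cap L^6(\tau,T;\LL^6),\\
\partial_t\bu\in L^2(\tau,T;\HH^{-1}),\qquad \bH\in L^2(\tau,T;\HH^1).
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $J=J_\eta$ with $0<\eta\le1$. Lemma~\ref{lem:chain} with $S=AJ$ gives
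\begin{multline*}
\frac12\ddt\inpro{\bu}{J\bu}+\beta_2D_\eta+\beta_5\inpro{f(\bu)}{-\Delta J\bu}\\
=-\beta_1\inpro{\nabla\bu}{\nabla J\bu}+\beta_3\inpro{\bu-f(\bu)}{J\bu}+\beta_4\inpro{\bu\times\nabla\bu}{\nabla J\bu},
\end{multline*}
where $D_\eta=\sum_i\lambda_i^2(1+\eta\lambda_i)^{-1}\inpro{\bu}{\bff e_i}^2$. The first two terms on the right are at most $C(\norm{\bu}{\HH^1}^2+\norm{\bu}{\LL^4}^4)$. For the third, the eigenfunction expansion and interpolation give
\[
\norm{\nabla(\bu-J\bu)}{\LL^2}^2\le\eta D_\eta,\qquad
\norm{\nabla J\bu}{\LL^4}^2\lesssim\norm{J\bu}{\LL^4}\norm{J\bu}{\bb W^{2,4}}\lesssim\eta^{-1}\norm{\bu}{\LL^4}^2 .
\]
Consequently
\[
|\inpro{\bu\times\nabla\bu}{\nabla J\bu}|=|\inpro{\bu\times\nabla(\bu-J\bu)}{\nabla J\bu}|\lesssim\norm{\bu}{\LL^4}^2D_\eta^{1/2}.
\]
Let $k_\eta$ be the kernel of $J$, and let $\bff V=|\bu|\bu$. Since $-\Delta J=(I-J)/\eta$, \eqref{mono} yields
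\begin{align*}
\inpro{f(\bu)}{-\Delta J\bu}
&=\frac1{2\eta}\iint k_\eta(x,y)\big(f(\bu(x))-f(\bu(y))\big)\cdot\big(\bu(x)-\bu(y)\big)\,\mathrm dx\,\mathrm dy\\
&\ge\tfrac14\inpro{\bff V}{-\Delta J\bff V}.
\end{align*}
Apply Young's inequality and integrate over $(\tau,t)$. As $\eta\downarrow0$, the quantities $\inpro{\bu}{J\bu}$, $D_\eta$ and $\inpro{\bff V}{-\Delta J\bff V}$ increase to $\norm{\bu}{\LL^2}^2$, $\norm{\Delta\bu}{\LL^2}^2$ and $\norm{\nabla\bff V}{\LL^2}^2$. These limits are finite exactly when $\bu\in\LL^2$, $\bu\in\XX^2$ and $\bff V\in\HH^1$, respectively. Since $|\nabla\bff V|\ge|\bu||\nabla\bu|$, this proves (i).

(ii) Almost every $\tau$ satisfies $\bu(\tau)\in\HH^1\cap\LL^4$, so it suffices to treat such $\tau$. By (i), the function $\bff g$ in \eqref{abs} lies in $L^2(\tau,T;\HH^{-1})$. The functional
\[
E(\bv)=\tfrac12\beta_2\norm{\bv}{\HH^1}^2+\tfrac14\beta_5\norm{\bv}{\LL^4}^4,
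\]
extended by $+\infty$ outside $\HH^1\cap\LL^4$, is convex and lower semicontinuous on the Hilbert space $\HH^{-1}$. If $\bff z\in\partial E(\bv)$, differentiation along lines shows that $A^{-1}\bff z=\beta_2A\bv+\beta_5f(\bv)$ in $(\HH^1\cap\LL^4)'$. Theorem~\ref{the:Bre} provides $\bv\in H^1(\tau,T;\HH^{-1})$ with $\bv(\tau)=\bu(\tau)$ and $E(\bv(\cdot))$ continuous, such that
\[
\partial_tA^{-1}\bv+\beta_2A\bv+\beta_5f(\bv)=A^{-1}\bff g .
\]
By Lemma~\ref{lem:chain} and \eqref{mono}, $\norm{\bu-\bv}{\HH^{-1}}$ is nonincreasing, so $\bv=\bu$. Hence $\bH=a_1\bu-A^{-1}(\bff g-\partial_t\bu)\in L^2(\tau,T;\HH^1)$, and Lemma~\ref{lem:ell} gives $\bu\in L^6(\tau,T;\LL^6)$. Finally, $\bu$ is weakly continuous in $\HH^1\cap\LL^4$. The two terms of $E(\bu(\cdot))$ are lower semicontinuous and have a continuous sum, so each is continuous. Uniform convexity of $\HH^1$ and $\LL^4$ gives strong continuity.
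\end{proof}

\section{A Morrey estimate}\label{sec:mor}

In this section $\bu$ is an arbitrary weak solution on $[0,T]$. We put $\rho=|\bu|^2$ and $b=3\beta_5/2$. Our aim is to bound
\[
N(r,t)=\sup_{x\in\overline\Omega}\ r^{-d}\int_{\Omega\cap B_r(x)}\rho(t).
\]

\begin{lemma}\label{lem:loc}
Let $\phi\in C^\infty(\overline\Omega)$ satisfy $\dn\phi=0$. Then $\int_\Omega\rho\phi$ is locally absolutely continuous on $(0,T]$, and
\begin{multline*}
\ddt\int_\Omega\rho\phi+\int_\Omega\Big(2\beta_2|\Delta\bu|^2+2\beta_3\rho^2+2\beta_5\rho|\nabla\bu|^2+\beta_5|\nabla\rho|^2\Big)\phi\\
=\int_\Omega\Big(b\rho^2\Delta\phi+2(\beta_1\bu\cdot\Delta\bu+\beta_3\rho)\phi-2\beta_2\Delta\bu\cdot\big(2\nabla\bu\nabla\phi+\bu\Delta\phi\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:auto}, $\ddt\int\rho\phi=2\inpro{\partial_t\bu}{\phi\bu}$, and $\Delta\bu$, $f(\bu)$ and $\bu\times\nabla\bu$ are square integrable away from $t=0$. The equation may therefore be tested with $2\phi\bu\in\XX^2$. The precession term vanishes, since $(\bu\times\partial_j\bu)\cdot\partial_j(\phi\bu)=0$. From $\bu\cdot\partial_jf(\bu)=\frac34\partial_j\rho^2$ we obtain
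\[
2\inpro{f(\bu)}{\Delta(\phi\bu)}=-\int_\Omega\big(2\rho|\nabla\bu|^2+|\nabla\rho|^2\big)\phi+\frac32\int_\Omega\rho^2\Delta\phi .
\]
This integration by parts is justified by the approximation $P_\eta\bu\to\bu$ in $\XX^2\cap\LL^6\subset\bb W^{1,3}$. The other terms come from expanding $\Delta(\phi\bu)$.
\end{proof}

We now rescale. Fix $R_*\in(0,1]$ so small that the reflection across $\partial\Omega$ along normal lines is well defined and smooth on $\{\operatorname{dist}(x,\partial\Omega)\le4R_*\}$. Given $x_0\in\overline\Omega$, $t_0\in[0,T]$, $0<R\le R_*$ and $M\ge R^{-2}$, put
\begin{equation}\label{scale}
\bv(s,y)=M^{-1/2}\bu\big(t_0+R^2s/M,\ x_0+Ry\big),\qquad\sigma=|\bv|^2,\qquad\eps^2=\frac1{MR^2}\le1 .
\end{equation}
The spatial domain becomes $G=(\Omega-x_0)/R$, and we write $G_r(y)=G\cap B_r(y)$. For smooth $\phi$ with $\dn\phi=0$ on $\partial G$, Lemma~\ref{lem:loc} reads
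\begin{equation}\label{resc}
\dds\int_G\sigma\phi+\int_Ge\phi=b\int_G\sigma^2\Delta\phi+\mathcal R(\phi),
\end{equation}
where $e=2\beta_2\eps^2|\Delta\bv|^2+2\beta_3R^2\sigma^2+2\beta_5\sigma|\nabla\bv|^2+\beta_5|\nabla\sigma|^2$ and
\begin{equation}\label{rem}
|\mathcal R(\phi)|\lesssim\eps^2\int_G\Big(\sigma|\phi|+|\Delta\bv||\bv|\big(|\phi|+|\Delta\phi|\big)+|\Delta\bv||\nabla\bv||\nabla\phi|\Big).
\end{equation}
Rescaling Theorem~\ref{the:GN} from $\Omega$ to $G$ and using $R\le1$, we also have
\begin{equation}\label{GN}
\int_G|h|^{2+2/d}\lesssim\Big(\norm{\nabla h}{L^2(G)}^2+\norm{h}{L^1(G)}^2\Big)\norm{h}{L^1(G)}^{2/d}.
\end{equation}

Admissible test functions are obtained by reflection. Let $\pi$ be the reflection across $\partial G$. Its first and second derivatives are bounded independently of $x_0$ and $R$. For $y\in\overline G$, $a\le2R_*/R$ and $\xi\in C_c^\infty(B_a(y))$, define $\xi^\sharp=\xi+\xi\circ\pi$ on $\overline G$, the second term being zero where $\pi$ is undefined. If $z\in\overline G$ and $\pi(z)\in B_a(y)$, then $\operatorname{dist}(z,\partial G)<a$ and $|z-y|<3a$. Thus $\xi^\sharp$ is smooth, is supported in $B_{3a}(y)$, and satisfies $\dn\xi^\sharp=0$. In particular, for $y\in\overline G$ and $0<r\le1$ there is a smooth $\zeta$ on $\overline G$ with
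\begin{equation}\label{cut}
\mathbf 1_{G_r(y)}\le\zeta\le2\cdot\mathbf 1_{B_{6r}(y)},\qquad r|\nabla\zeta|+r^2|\nabla^2\zeta|\lesssim1,\qquad\dn\zeta=0 .
\end{equation}
The constants in \eqref{rem}--\eqref{cut} and in the next lemma depend only on $\Omega$ and the $\beta_j$.

\begin{lemma}\label{lem:cacc}
Let $m=d+2$ and let $\zeta$ satisfy \eqref{cut}. Then
\begin{equation}\label{cacc}
\dds\int_G\sigma\zeta^{2m}+\frac12\int_Ge\zeta^{2m}\le\frac{C}{r^2}\int_G\sigma^2\zeta^{2m-2}+\frac{C\eps^2}{r^4}\int_{G_{6r}(y)}\sigma .
\end{equation}
Suppose in addition that
\begin{equation}\label{hyp}
t_0>2R^2/M\qquad\text{and}\qquad N(R,t)\le M\quad\text{for all }t\in[t_0-2R^2/M,\,t_0].
\end{equation}
Then
\begin{equation}\label{unif}
\sup_{y\in\overline G}\int_{-2}^0\int_{G_1(y)}\Big(e+\sigma^{2+2/d}+\eps|\nabla\bv|^2\Big)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\norm{\zeta^m\Delta\bv}{L^2(G)}$ and $Q=r^{-2}\norm{\zeta^{m-2}\bv}{L^2(G)}$. Integration by parts gives
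\begin{equation}\label{grad}
\int_G|\nabla\bv|^2\zeta^{2m-2}=-\int_G(\bv\cdot\Delta\bv)\zeta^{2m-2}+\frac12\int_G\sigma\Delta(\zeta^{2m-2})\lesssim r^2(PQ+Q^2).
\end{equation}
Hence, by \eqref{rem},
\[
|\mathcal R(\zeta^{2m})|\le C\eps^2\big(Q^2+PQ+P(PQ+Q^2)^{1/2}\big)\le\beta_2\eps^2P^2+C\eps^2Q^2 .
\]
Together with \eqref{resc} this proves \eqref{cacc}.

Now assume \eqref{hyp} and take $r=1$. Covering $G_6(y)$ by unit balls centred in $\overline G$ gives $\int_{G_6(y)}\sigma(s)\lesssim1$ for $s\in[-2,0]$. Put
\[
X=\int_G\sigma^2\zeta^{2m-2},\qquad Y=\int_Ge\zeta^{2m},\qquad Z=\int_G(\sigma\zeta^m)^{2+2/d}.
\]
Both $X$ and $Y$ are finite for almost every $s$. Inequality \eqref{GN} gives $Z\lesssim1+X+Y$, and H\"older's inequality gives
\[
X=\int_G(\sigma\zeta^m)^{2-2/m}\sigma^{2/m}\le Z^{1-2/m}\Big(\int_{G_6(y)}\sigma\Big)^{2/m}\lesssim(1+X+Y)^{1-2/m}.
\]
Thus $X\le\omega Y+C(\omega)$ for every $\omega>0$. Inserting this in \eqref{cacc} bounds $\int_{-2}^0Y\ds$, and then $\int_{-2}^0Z\ds$. Finally, $Q\lesssim1$ and $\eps P\lesssim Y^{1/2}$, so \eqref{grad} bounds the last term of \eqref{unif}.
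\end{proof}

The limits of $\sigma$ as $\eps,R\to0$ will satisfy the hypotheses of the next lemma. Its proof is a Moser iteration. The flux $\sigma\nabla\sigma$ is not known to be square integrable, so we first justify nonlinear test functions by a commutator estimate of the kind used in \cite{CET}.

\begin{lemma}\label{lem:pme}
Let $\sigma\ge0$ satisfy $\partial_s\sigma\le b\Delta\sigma^2$ in the sense of distributions on $(-2,0)\times\bb R^d$, and suppose that
\[
\sup_{y\in\bb R^d}\int_{-2}^0\int_{B_1(y)}\big(\sigma^{2+2/d}+|\nabla\sigma|^2\big)\le\Lambda .
\]
Then $\norm{\sigma}{L^q((-1,0)\times B_1)}\le C(q,d,b,\Lambda)$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Let $\Phi\in C^2([0,\infty))$ satisfy $\Phi(0)=\Phi'(0)=0$, with $\Phi''\ge0$ of bounded support. Put $\Psi(a)=\int_0^az\Phi'(z)\,\mathrm dz$. We claim that
\begin{equation}\label{renorm}
\partial_s\Phi(\sigma)+2b\,\Phi''(\sigma)\sigma|\nabla\sigma|^2\le2b\,\Delta\Psi(\sigma)\quad\text{in }Q_2,
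\qquad\text{where } Q_a=(-a,0)\times B_a .
\end{equation}
Let $k(y)=c\exp(-\sqrt{1+|y|^2})$ have integral one, and let a subscript $\eta$ denote spatial convolution with $\eta^{-d}k(\cdot/\eta)$. The uniformly local bounds allow us to convolve the inequality, which gives $\partial_s\sigma_\eta\le2b\operatorname{div}(\sigma\nabla\sigma)_\eta$. The right-hand side is locally integrable and $\Phi'$ is bounded and nonnegative. The chain rule, justified by mollifying in time, therefore yields
\begin{equation}\label{moll}
\partial_s\Phi(\sigma_\eta)+2b\,\Phi''(\sigma_\eta)\sigma_\eta|\nabla\sigma_\eta|^2
\le2b\operatorname{div}\big(\Phi'(\sigma_\eta)(\sigma\nabla\sigma)_\eta\big)-2b\,\Phi''(\sigma_\eta)\nabla\sigma_\eta\cdot\Gamma^\eta .
\end{equation}
Here, with the notation $[h](y)=h(y-\eta z)-h(y-\eta z')$,
\[
\Gamma^\eta=(\sigma\nabla\sigma)_\eta-\sigma_\eta\nabla\sigma_\eta=\frac12\iint k(z)k(z')\,[\sigma]\,[\nabla\sigma]\,\mathrm dz\,\mathrm dz' .
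\]
We have $\norm{[\sigma]}{L^2(Q_2)}\le C\eta|z-z'|$. The norm $\norm{[\nabla\sigma]}{L^2(Q_2)}$ is uniformly bounded, and tends to zero with $\eta$ for fixed $z,z'$. By dominated convergence, $\norm{\Gamma^\eta}{L^1(Q_2)}=o(\eta)$. On the other hand, $|\nabla k|\le k$ and $\sigma\ge0$ imply
\[
|\Phi''(\sigma_\eta)\nabla\sigma_\eta|\le\eta^{-1}\Phi''(\sigma_\eta)\sigma_\eta\le C(\Phi)\eta^{-1}.
\]
So the last term of \eqref{moll} tends to zero in $L^1(Q_2)$. The other terms converge as distributions, which proves \eqref{renorm}.

Suppose now that $\sigma$ is bounded in $L^{p+1}(Q_a)$, where $p>1$ and $1<a'<a\le2$. Choose $\Phi''(z)=(1+z)^{p-2}\min\{1,(K-z)_+\}$. Then $\Phi(z)+\Psi(z)\le C(p)(1+z)^{p+1}$ uniformly in $K$. Test \eqref{renorm} with a cutoff equal to one on $Q_{a'}$ and vanishing near the parabolic boundary of $Q_a$, and let $K\to\infty$. For $h=\max\{\sigma,1\}^{(p+1)/2}$ we find
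\[
\operatorname*{ess\,sup}_{-a'<s<0}\int_{B_{a'}}h^{2p/(p+1)}+\iint_{Q_{a'}}|\nabla h|^2\le C\iint_{Q_a}(1+\sigma)^{p+1}.
\]
Theorem~\ref{the:GN} with $\mu=2p/(p+1)$ then bounds $\sigma$ in $L^{p(1+2/d)+1}(Q_{a'})$. Starting from $p=1+2/d$ and $a=2$, finitely many such steps reach any given $q$.
\end{proof}

The following lemma passes from one scale to the next.

\begin{lemma}\label{lem:step}
Let $0<\delta\le1$. There are $\theta\in(0,\frac16)$, $K\ge1$ and $R_\delta\in(0,R_*]$, depending only on $\delta$, $\Omega$ and the $\beta_j$, with the following property. If a weak solution satisfies \eqref{hyp} with $R\le R_\delta$ and $M\ge KR^{-2}$, then
\[
N(\theta R,t_0)\le\theta^{-\delta}M .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac16)$ and suppose that no $K$ and $R_\delta$ have this property. We shall bound $\theta$ from below. There is a sequence of rescaled solutions $\bv_k$ on domains $G^k$, satisfying \eqref{unif}, with $R_k\to0$, $\eps_k\to0$ and
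\begin{equation}\label{contra}
\theta^{-d}\int_{G^k_\theta(0)}\sigma_k(0,y)\,\mathrm dy>\theta^{-\delta}.
\end{equation}
After passing to a subsequence, one of two cases occurs. Either $\operatorname{dist}(0,\partial G^k)\to\infty$, and we put $G^\infty=\bb R^d$. Or $G^k$ converges locally to a half-space $G^\infty$, and the reflections $\pi_k$ converge in $C^2_{\rm loc}$ to the orthogonal reflection $\pi_\infty$ across $\partial G^\infty$.

Let $B\Subset G^\infty$ be a ball and $l>2+d/2$. By \eqref{resc}, \eqref{rem} and \eqref{unif}, $\sigma_k$ is bounded in $L^2(-2,0;H^1(B))$ and $\partial_s\sigma_k$ is bounded in $L^1(-2,0;H_0^l(B)')$. Theorem~\ref{the:AL} and a diagonal argument give $\sigma_k\to\sigma$ in $L^2((-2,0)\times B)$ for all such $B$. The bound on $\sigma_k^{2+2/d}$ excludes concentration at the boundary, so
\begin{equation}\label{conv}
\sigma_k\mathbf 1_{G^k}\to\sigma\mathbf 1_{G^\infty}\quad\text{in }L^2((-2,0)\times B_a)\text{ for every }a>0 .
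\end{equation}
If $G^\infty$ is a half-space, extend $\sigma$ evenly to $\bb R^d$. By \eqref{unif} and lower semicontinuity, $\sigma$ satisfies the integral bound of Lemma~\ref{lem:pme}, with $\Lambda$ independent of $\theta$ and of the sequence.

Let $0\le\xi\in C_c^\infty(\bb R^d)$. For large $k$ we may take $\phi_k=\xi+\xi\circ\pi_k$ in \eqref{resc}. These functions are supported in a fixed ball and converge in $C^2$ to $\xi+\xi\circ\pi_\infty$, or equal $\xi$ if $G^\infty=\bb R^d$. By \eqref{unif}, the space-time $L^2$-norms of $\Delta\bv_k$ and $\nabla\bv_k$ over that ball are $O(\eps_k^{-1})$ and $O(\eps_k^{-1/2})$. Hence \eqref{rem} gives
\[
\int_{-2}^0|\mathcal R(\phi_k)|\ds\le C(\xi)\,\eps_k^{1/2}.
\]
Dropping the term containing $e$ and using \eqref{conv}, we obtain in both cases
$\dds\int_{\bb R^d}\sigma\xi\le b\int_{\bb R^d}\sigma^2\Delta\xi$ in $\mathcal D'(-2,0)$. So Lemma~\ref{lem:pme} applies to $\sigma$.

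Finally, take $r=\theta$ and $y=0$ in \eqref{cacc}, integrate from $s$ to $0$, and average over $s\in(-\theta^2,0)$. Once $\eps_k\le\theta$, this gives
\[
\int_{G^k_\theta(0)}\sigma_k(0,y)\,\mathrm dy\lesssim\theta^{-2}\int_{-\theta^2}^0\int_{G^k_{6\theta}(0)}(1+\sigma_k^2).
\]
We combine this with \eqref{contra}, \eqref{conv}, H\"older's inequality, and Lemma~\ref{lem:pme} for $q=4(d+2)/\delta$:
\[
\theta^{-\delta}\le C\theta^{-d-2}\int_{-\theta^2}^0\int_{B_{6\theta}}(1+\sigma^2)\le C(\delta)\,\theta^{-2(d+2)/q}=C(\delta)\,\theta^{-\delta/2}.
\]
The constant $C(\delta)$ does not depend on $\theta$. Any $\theta\in(0,\frac16)$ with $C(\delta)\theta^{\delta/2}<1$ therefore has the required property.
\end{proof}

\begin{proposition}\label{pro:mor}
Let $\bu$ be a weak solution with $\norm{\bu}{\VT}\le L$, and let $0<\delta\le1$. Then
\[
N(r,t)\le C(T,L,\delta)\Big(t^{-\frac{d+1}{d+2}}\,r^{-\delta}+r^{-2}\Big)\qquad\text{for }0<r\le1,\ 0<t\le T .
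\]
\end{proposition}

\begin{proof}
Fix $t$. Some $\tau\in(0,t/2)$ satisfies $\norm{\bu(\tau)}{\LL^4}^4\le2L^4/t$. By \eqref{L2},
\[
\norm{\bu(s)}{\LL^2}^2\le C_1t^{-1/2}\quad\text{for }s\in[t/2,t],\qquad C_1=C_1(T,L).
\]
Take $\theta$, $K$, $R_\delta$ from Lemma~\ref{lem:step}, and set
\[
R_0=R_\delta(t/T)^{\frac1{2d+4}},\qquad C_2=\max\{8,\ C_1T^{1/2}R_\delta^{-d-2}\},\qquad M_*=C_2R_0^2/t .
\]
Then $M_*=C(T,L,\delta)\,t^{-(d+1)/(d+2)}$, and $N(r,s)\le R_0^{-d}C_1t^{-1/2}\le M_*$ for $r\ge R_0$ and $s\in[t/2,t]$. This settles the case $r\ge R_0$. For $j\ge0$ define
\[
R_j=\theta^jR_0,\qquad M_j=\theta^{-j\delta}M_*+KR_j^{-2},\qquad s_0=t/2,\qquad s_{j+1}=s_j+2R_j^2/M_j .
\]
We have $M_{j+1}\ge\theta^{-\delta}M_j$ and $s_j\le t/2+(2t/C_2)\sum_{i\ge0}\theta^{2i}<t$. By Lemma~\ref{lem:step} and induction, $N(R_j,s)\le M_j$ for all $s\in[s_j,t]$. If $R_{j+1}<r\le R_j$, it follows that
\[
N(r,t)\le\theta^{-d}M_j\le\theta^{-d}\big(M_*r^{-\delta}+Kr^{-2}\big).\qedhere
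\]
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:main}

We first turn the Morrey estimate into a bound for multiplication by $\bu$. This is an elementary subcritical case of the inequalities of Fefferman--Phong type \cite{Fef}. What matters for us is that the exponent $\nu$ below is less than one.

\begin{lemma}\label{lem:mult}
Let $\bu$ be a weak solution with $\norm{\bu}{\VT}\le L$, and let $\nu=\frac{4d+4}{4d+7}$. For all $\omega>0$, $t\in(0,T]$ and $h\in H^2(\Omega)$,
\[
\int_\Omega|\bu(t)|^2h^2\le\omega\norm{h}{H^2}^2+C(T,L,\omega)\,t^{-\nu}\norm{h}{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $T$ and $L$. Extend $\rho=|\bu(t)|^2$ to $\bb R^d$ by zero, and extend $h$ by an operator bounded on both $L^2$ and $H^2$.

Let $k$ be a Schwartz function with $\widehat k=1$ on $B_1$, and put $k_r=r^{-d}k(\cdot/r)$. If $g\in L^2(\bb R^d)$ has Fourier support in $\overline B_{1/r}$, then $g=k_r*g$, so $|g|^2\lesssim|k_r|*|g|^2$. A covering argument gives $\norm{|k_r|*\rho}{L^\infty}\lesssim N(r,t)$. Taking $k$ even, we conclude that
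\begin{equation}\label{band}
\int\rho|g|^2\lesssim N(r,t)\norm{g}{L^2}^2 .
\end{equation}
Let $0<\eta\le1$, $\ell=\eta(t/T)^{\nu/4}$ and $\delta=1/(d+2)$. Since $(4-\delta)\nu/4=(d+1)/(d+2)$, Proposition~\ref{pro:mor} gives
\[
N(2^{-j}\ell,t)\lesssim4^j\ell^{-4}\Big(t^{-\frac{d+1}{d+2}}\ell^{4-\delta}+\ell^2\Big)\lesssim4^j\eta^2\ell^{-4},\qquad j\ge0 .
\]
Write $h=\sum_{j\ge0}h_j$, where $\widehat{h_0}$ is the restriction of $\widehat h$ to $|\xi|\le1/\ell$, and $\widehat{h_j}$ its restriction to $2^{j-1}/\ell<|\xi|\le2^j/\ell$ for $j\ge1$. Then $\norm{h_j}{L^2}\lesssim4^{-j}\ell^2\norm{h}{H^2}$ for $j\ge1$. By \eqref{band},
\[
\|\rho^{1/2}h\|_{L^2}\lesssim\eta\ell^{-2}\sum_{j\ge0}2^j\norm{h_j}{L^2}\lesssim\eta\ell^{-2}\norm{h}{L^2}+\eta\norm{h}{H^2}.
\]
It remains to choose $\eta$ small.
\end{proof}

\noindent\underline{Existence, uniqueness and \eqref{stab}}:
Existence is Proposition~\ref{pro:exist}. Let $\bu,\bv$ be any two weak solutions, and put $\bw=\bu-\bv$ and $\bpsi=A^{-1}\bw$. By Lemma~\ref{lem:chain} and \eqref{mono},
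\begin{equation}\label{diff}
\frac12\ddt\norm{\bw}{\HH^{-1}}^2+\beta_2\norm{\bw}{\HH^1}^2+\frac{\beta_5}2\int_\Omega(|\bu|^2+|\bv|^2)|\bw|^2
\le a_1\norm{\bw}{\LL^2}^2+a_0\norm{\bw}{\HH^{-1}}^2+\beta_4\mathcal I,
\end{equation}
where $\mathcal I=\inpro{\bu\times\nabla\bu-\bv\times\nabla\bv}{\nabla\bpsi}$. We use the identity
\[
\bu\times\nabla\bu-\bv\times\nabla\bv=(\bu+\bv)\times\nabla\bw+\nabla(\bw\times\bv).
\]
For almost every $t$ we have $\bw\times\bv\in\bb W^{1,4/3}$, $\bpsi\in\bb W^{2,4}$ and $\dn\bpsi=\bff0$. Therefore
\[
\inpro{\nabla(\bw\times\bv)}{\nabla\bpsi}=\inpro{\bw\times\bv}{\bw-\kappa\bpsi}=-\kappa\inpro{\bw\times\bv}{\bpsi}.
\]
By Young's inequality,
\begin{equation}\label{Ibound}
\beta_4|\mathcal I|\le\frac{\beta_2}4\norm{\bw}{\HH^1}^2+\frac{\beta_5}4\int_\Omega|\bv|^2|\bw|^2+C\norm{\bw}{\HH^{-1}}^2+C\int_\Omega(|\bu|^2+|\bv|^2)|\nabla\bpsi|^2 .
\end{equation}
Apply Lemma~\ref{lem:mult} to the entries of $\nabla\bpsi$, noting that $\norm{\nabla\bpsi}{\HH^2}\lesssim\norm{\bw}{\HH^1}$ and $\norm{\nabla\bpsi}{\LL^2}\le\norm{\bw}{\HH^{-1}}$. Using also $\norm{\bw}{\LL^2}^2\le\norm{\bw}{\HH^{-1}}\norm{\bw}{\HH^1}$ and \eqref{mono}, we deduce from \eqref{diff} that
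\[
\ddt\norm{\bw}{\HH^{-1}}^2+\beta_2\norm{\bw}{\HH^1}^2+\frac{\beta_5}4\norm{\bw}{\LL^4}^4\le Ct^{-\nu}\norm{\bw}{\HH^{-1}}^2,
\]
where $C$ depends on $T$ and on a bound for $\norm{\bu}{\VT}+\norm{\bv}{\VT}$. Since $t^{-\nu}$ is integrable, Gronwall's inequality gives \eqref{stab} with a constant depending on these quantities. This proves uniqueness. Hence $\bu$ and $\bv$ are the solutions of Proposition~\ref{pro:exist}, and the constant depends only on $T$ and $L$.

\medskip
\noindent\underline{Proof of (i) and (ii)}:
Part (ii) is contained in Proposition~\ref{pro:auto}. If $\bu_0\in\LL^2$, that proposition gives $\bu\in C((0,T];\LL^2)\cap L^2(0,T;\XX^2)$ and $\limsup_{t\to0}\norm{\bu(t)}{\LL^2}\le\norm{\bu_0}{\LL^2}$. Together with continuity in $\HH^{-1}$, this yields $\bu\in C([0,T];\LL^2)$.

Now let $\bu_k$ be solutions with $\bu_k(0)\to\bu_0$ in $\LL^2$, and let $t_k\to t$ in $[0,T]$. It suffices to show that $\bu_k(t_k)\to\bu(t)$ in $\LL^2$ along a subsequence. By \eqref{stab}, this convergence holds in $\HH^{-1}$, and $\bu_k\to\bu$ in $\VT$. Along a subsequence, $\bu_k(\tau)\to\bu(\tau)$ in $\LL^2$ for almost every $\tau$. For such $\tau<t$, or for $\tau=0$ if $t=0$, \eqref{L2} gives
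\[
\limsup_{k\to\infty}\norm{\bu_k(t_k)}{\LL^2}^2\le\norm{\bu(\tau)}{\LL^2}^2+C\int_\tau^t\Big(\norm{\bu}{\HH^1}^2+\norm{\bu}{\LL^4}^4\Big)\ds .
\]
Letting $\tau\to t$ shows that the upper limit is at most $\norm{\bu(t)}{\LL^2}^2$, so the convergence is strong. \qed

\begin{remark}\label{rem:low}
For $d\le4$, uniqueness does not need Section~\ref{sec:mor}. The embedding $\HH^1\subset\LL^4$ gives
$\int_\Omega|\bu|^2|\nabla\bpsi|^2\lesssim\norm{\bu}{\LL^4}^2\norm{\bw}{\LL^2}^2\le\omega\norm{\bw}{\HH^1}^2+C(\omega)\norm{\bu}{\LL^4}^4\norm{\bw}{\HH^{-1}}^2$,
which suffices in \eqref{Ibound}.
\end{remark}

\section{Proof of Theorem \ref{the:reg}}\label{sec:reg}

In this section $L^p_{\rm loc}X$ stands for $L^p_{\rm loc}((0,\infty);X)$, and $\bw_h(t)=\bu(t+h)-\bu(t)$ for $0<h\le1$.

\medskip
\noindent\underline{Arbitrary dimension}:
We use difference quotients in time, as is customary for the Cahn--Hilliard equation \cite{Mir}. Apply \eqref{stab} to the data $\bu(s+h)$ and $\bu(s)$, divide by $h^2$, and average over $s\in(\tau/2,\tau)$. Since $\partial_t\bu\in L^2_{\rm loc}\HH^{-1}$, letting $h\to0$ gives the assertion on $\partial_t\bu$. Hence
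\[
\bff F:=\partial_t\bu-a_0\bu\in L^\infty_{\rm loc}\HH^{-1}\cap L^2_{\rm loc}\HH^1 .
\]
For almost every $t$ we have $\mathcal P(\bu)=-\bu\times\Delta\bu=-\beta_2^{-1}\bu\times\bH\in\LL^1$, so \eqref{abs} becomes
\begin{equation}\label{Heq}
A\bH-(\beta_4/\beta_2)\,\bu\times\bH=\bff F .
\end{equation}
Approximation by $P_\eta$ shows that \eqref{Heq} may be tested with any element of $\HH^1\cap\LL^\infty$. As in the proof of Kato's inequality, we choose $\phi\bH(|\bH|^2+\eta^2)^{-1/2}$ with $0\le\phi\in C^\infty(\overline\Omega)$. The cross product drops out, and as $\eta\to0$ we get
$\inpro{\nabla|\bH|}{\nabla\phi}+\kappa\inpro{|\bH|}{\phi}\le\inpro{|\bff F|}{\phi}$. Since $A^{-1}$ preserves positivity,
\begin{equation}\label{Kato}
|\bH|\le W:=A^{-1}|\bff F|,\qquad W\in L^2_{\rm loc}H^3 .
\end{equation}
Lemma~\ref{lem:mult} applied to $W$ shows that $\bu\times\bH\in L^2_{\rm loc}\LL^2$. Thus $\bH\in L^2_{\rm loc}\XX^2$, and \eqref{Hform} holds almost everywhere. Testing \eqref{Heq} with $\bH$ gives $\norm{\bH}{\HH^1}\le\norm{\bff F}{\HH^{-1}}$. Lemma~\ref{lem:ell} then yields $\bu\in L^\infty_{\rm loc}(\XX^2\cap\LL^6)$.

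\medskip
\noindent\underline{The case $d\le8$}:
Now $H^3\subset L^8$, so \eqref{Kato} and Lemma~\ref{lem:ell} give $\bu\in L^6_{\rm loc}\LL^{24}$. Put $\bv=\bu(\cdot+h)$ and $\bw=\bw_h$, and test the difference of the two equations with $\bw$. Since $(\bv\times\Delta\bv-\bu\times\Delta\bu)\cdot\bw=(\bu\times\Delta\bw)\cdot\bw$, Young's and H\"older's inequalities give
\[
\ddt\norm{\bw}{\LL^2}^2+\beta_2\norm{A\bw}{\LL^2}^2\lesssim\norm{(1+|\bu|^2+|\bv|^2)\bw}{\LL^2}^2\lesssim\alpha^4\norm{\bw}{\LL^{12/5}}^2,
\]
where $\alpha=1+\norm{\bu}{\LL^{24}}+\norm{\bv}{\LL^{24}}$. The embedding $\XX^{2/3}\subset\LL^{12/5}$ and interpolation give
$\norm{\bw}{\LL^{12/5}}^2\lesssim\norm{\bw}{\LL^2}^{4/3}\norm{A\bw}{\LL^2}^{2/3}$. Hence
\[
\ddt\norm{\bw}{\LL^2}^2\lesssim\alpha^6\norm{\bw}{\LL^2}^2 ,
\]
and $\alpha^6$ is locally integrable, uniformly in $h$. We apply Gronwall's inequality and average over the initial time as before, now using $\partial_t\bu\in L^2_{\rm loc}\LL^2$. This gives $\partial_t\bu\in L^\infty_{\rm loc}\LL^2$. Therefore $W\in L^\infty_{\rm loc}H^2\subset L^\infty_{\rm loc}L^4$, and Lemma~\ref{lem:ell} gives $\bu\in L^\infty_{\rm loc}\bb W^{2,4}$.

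The rest is a linear bootstrap for
\[
\partial_t\bu+\beta_2A^2\bu=\bff z:=a_1A\bu+a_0\bu-\beta_5Af(\bu)-\beta_4\bu\times\Delta\bu .
\]
For $d\le8$, the space $\bb W^{2,4}$ embeds in $\bb W^{1,8}$ and in every $\LL^p$ with $p<\infty$. So $f(\bu)\in L^\infty_{\rm loc}\bb W^{2,q}$ for all $q<4$, and $\dn f(\bu)=\bff0$. Thus $\bff z$ is a polynomial in $\bu,\nabla\bu,\nabla^2\bu$ and lies in $L^\infty_{\rm loc}\LL^q$. By Theorem~\ref{the:lin}(i), $\bu\in L^\infty_{\rm loc}\bb W^{s,q}$ for all $s,q<4$. As $d\le8$, this implies $\bu\in L^\infty_{\rm loc}\bb W^{2,p}$, and then $\bff z\in L^\infty_{\rm loc}\LL^p$, for all $p<\infty$. A second application of Theorem~\ref{the:lin}(i) shows that $\bff z$ is H\"older continuous. Each application of Theorem~\ref{the:lin}(ii) now raises the parabolic H\"older exponent of $\bff z$ by two, so $\bu$ is smooth. \qed

\section{Proof of Theorem \ref{the:nonlip}}\label{sec:nonlip}

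Concentrated solutions follow the porous medium equation. We show that a Lipschitz bound in $\LL^2$ would prevent the solutions of that equation from spreading.

Fix $x_0\in\Omega$, a unit vector $\bff k$, and $0\le U_0\in C_c^\infty(\bb R^d)$ with $U_0\not\equiv0$. Let $U$ be the solution of $\partial_sU=\beta_5\Delta U^3$, $U(0)=U_0$, given by Theorem~\ref{the:PME}. For small $R$ put $M=R^{-5/2}$ and
\[
\bu_0^R(x)=M^{1/2}U_0\big((x-x_0)/R\big)\bff k .
\]
Since $d\ge3$, we have $\|\bu_0^R\|_{\LL^2}^2=R^{d-5/2}\norm{U_0}{L^2}^2\to0$ as $R\to0$. By uniqueness and invariance under rotations about $\bff k$, the corresponding solution remains parallel to $\bff k$. Its rescaling \eqref{scale} with $t_0=0$ is thus $U_R\bff k$, where $\eps^2=R^{1/2}$ and
\begin{equation}\label{UR}
\partial_sU_R=\beta_5\Delta U_R^3-\beta_3R^2U_R^3+\eps^2\big(\beta_3R^4+\beta_1R^2\Delta-\beta_2\Delta^2\big)U_R .
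\end{equation}

\medskip
\noindent\underline{Convergence of $U_R$ to $U$}:
Fix $S>0$. Identity \eqref{resc} with $\phi=1$ gives $\dds\int_G\sigma+\frac12\int_Ge\lesssim\int_G\sigma$, where $\sigma=U_R^2$. So $U_R$ is bounded in $L^\infty(0,S;L^2(G))$, and $\nabla(|U_R|U_R)$ is bounded in $L^2((0,S)\times G)$. By \eqref{GN} and interpolation, $U_R$ is also bounded in $L^4((0,S)\times G)$.

Let $B$ be any ball. For real $a,a'$ we have $|a-a'|^2\le2\big||a|a-|a'|a'\big|$. Comparing Gagliardo seminorms and using $H^1(B)\subset H^{1/2}(B)$, we see that $U_R$ is bounded in $L^4(0,S;W^{1/4,4}(B))$. By \eqref{UR} and Theorem~\ref{the:AL}, every sequence $R\to0$ has a subsequence along which $U_R\to\widetilde U$ in $L^4((0,S)\times B)$ for all $B$. The limit belongs to $L^\infty(0,S;L^2(\bb R^d))\cap L^4((0,S)\times\bb R^d)$ and solves the same Cauchy problem as $U$ in the sense of distributions.

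We identify it by the argument of Brezis and Crandall \cite{BC}. Put $z=\widetilde U-U\in L^4$, $g=\widetilde U^3-U^3\in L^{4/3}$, and $K_\eta=(\eta-\Delta)^{-1}$ on $\bb R^d$. Then $\partial_sK_\eta z=\beta_5(\eta K_\eta g-g)$ with zero initial value. Testing with $z$, which is justified by mollification, gives
\[
\int_0^S\!\!\int_{\bb R^d}gz\le\int_0^S\!\!\int_{\bb R^d}g\,\eta K_\eta z .
\]
The contractions $\eta K_\eta$ of $L^4(\bb R^d)$ tend strongly to zero as $\eta\to0$. Since $gz\ge z^4/4$, we conclude that $\widetilde U=U$.

\medskip
\noindent\underline{Conclusion}:
Suppose that the solution map is Lipschitz with constant $C_0$ near $\bff0$. For $h\in\bb R^d$, apply this to the data built from $U_0$ and from $U_0(\cdot+h)$. Rescaling and letting $R\to0$, we obtain
\[
\norm{U(s,\cdot+h)-U(s)}{L^2(\bb R^d)}\le C_0\norm{U_0(\cdot+h)-U_0}{L^2(\bb R^d)}\le C_0|h|\norm{\nabla U_0}{L^2(\bb R^d)}.
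\]
This holds for almost every $s>0$, and by continuity for all $s$. Thus $U\in L^\infty(0,\infty;H^1(\bb R^d))$. As $U$ is bounded, $\partial_sU=3\beta_5\operatorname{div}(U^2\nabla U)$ lies in $L^\infty(0,\infty;H^{-1}(\bb R^d))$.

The function $\Phi_\eta(a)=\log(1+a^2/\eta^2)$ has a bounded second derivative, and $a^2|\Phi_\eta''(a)|\le2$. Testing with $\Phi_\eta'(U)$ gives
\[
\int_{\bb R^d}\Phi_\eta(U(S))\le\int_{\bb R^d}\Phi_\eta(U_0)+6\beta_5\int_0^S\norm{\nabla U}{L^2(\bb R^d)}^2\ds .
\]
Divide by $\log\eta^{-2}$ and let $\eta\to0$. By Fatou's lemma, $|\{U(S)>0\}|\le|\{U_0>0\}|$ for every $S$. Theorem~\ref{the:PME} now implies
\[
0<\int_{\bb R^d}U_0=\int_{\bb R^d}U(S)\le|\{U_0>0\}|\,\norm{U(S)}{L^\infty}\to0\quad\text{as }S\to\infty,
\]
which is a contradiction. \qed

\section{Appendix}

The following known results were used above.

\begin{theorem}[Aubin--Lions--Simon lemma {\cite[Corollary 4]{Sim}}]\label{the:AL}
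Let $X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact and the second continuous, and let $1\le p<\infty$. A bounded subset of $L^p(0,T;X_0)$ whose time derivatives are bounded in $L^1(0,T;X_1)$ is relatively compact in $L^p(0,T;X)$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`emes 3.4 and 3.6]{Bre}}]\label{the:Bre}
Let $X$ be a Hilbert space, and let $E:X\to[0,\infty]$ be convex and lower semicontinuous. If $E(v_0)<\infty$ and $g\in L^2(0,T;X)$, there is $v\in H^1(0,T;X)$ with $v(0)=v_0$ and $g-v'\in\partial E(v)$ almost everywhere. Moreover, $E(v(\cdot))$ is absolutely continuous on $[0,T]$.
\end{theorem}

\begin{theorem}[Gagliardo--Nirenberg inequality \cite{Nir}]\label{the:GN}
Let $\mathcal O\subset\bb R^d$ be a smooth bounded domain and $1\le\mu\le2$. For $h\in H^1(\mathcal O)$,
\[
\int_{\mathcal O}|h|^{2+2\mu/d}\le C(\mathcal O,\mu)\Big(\norm{\nabla h}{L^2}^2+\norm{h}{L^\mu}^2\Big)\norm{h}{L^\mu}^{2\mu/d}.
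\]
\end{theorem}

\begin{theorem}[Linear parabolic regularity \cite{Lun,Sol}]\label{the:lin}
Let $1<q<\infty$. Suppose that $\bu,\bff z\in L^\infty_{\rm loc}((0,\infty);\LL^q)$ satisfy $\partial_t\bu+\beta_2A^2\bu=\bff z$ when tested with the $\bff e_i$, so that $\bu$ is a mild solution. The following hold on compact subintervals of $(0,\infty)$.
\begin{enumerate}
\item For every $s<4$, $\bu$ is H\"older continuous in time with values in $\bb W^{s,q}$.
\item If $l>0$ is not an integer and $\bff z$ is of parabolic H\"older class $C^{l/4,\,l}$ up to $\partial\Omega$ on all such intervals, then $\bu$ is of class $C^{1+l/4,\,4+l}$ up to $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapter 9]{Vaz}}]\label{the:PME}
Let $0\le U_0\in L^1(\bb R^d)\cap L^\infty(\bb R^d)$. The problem $\partial_sU=\beta_5\Delta U^3$, $U(0)=U_0$, has a bounded nonnegative distributional solution $U\in C([0,\infty);L^1(\bb R^d))$ such that $\int U(s)=\int U_0$ for all $s$, and $\norm{U(s)}{L^\infty}\to0$ as $s\to\infty$.
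\end{theorem}

\end{document}
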